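\documentclass[11pt]{amsproc}

\usepackage[margin=3cm]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{The tails of $\sigma(n)/n$ and $n/\varphi(n)$ and the zeros of the zeta function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Let $A(t)$ and $B(t)$ be the natural densities of the sets
\begin{equation*}
\{n: \sigma(n)/n \ge t\} \quad \mbox{and} \quad \{n: n/\varphi(n) \ge t\},
\end{equation*}
where $\sigma$ is the sum-of-divisors function and $\varphi$ is Euler's function. Davenport \cite{Davenport} and Schoenberg \cite{Schoenberg} showed that these densities exist and depend continuously on $t$. With Euler's constant $\gamma$, put
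\begin{equation*}
y:=e^{t\,e^{-\gamma}}, \qquad L(y):=\exp\left\{(\log y)^{3/5}(\log\log y)^{-1/5}\right\}.
\end{equation*}

The estimate $\log B(t)\sim -y$, as $t\to\infty$, goes back to Erd\H{o}s \cite{Erdos}. Refining his earlier work \cite{Wei07}, Weingartner \cite[Thm. 1]{Wei} proved that for each fixed $m$
\begin{equation}\label{old}
A(t), B(t) = \exp\left\{-y\left(1+\sum_{j=2}^m \frac{a_j}{t^j}+O_m\left(\frac{1}{t^{m+1}}\right)\right)\right\},
\end{equation}
and he computed $a_2=-\pi^2e^{2\gamma}/6$, $a_3$ and $a_4$. (An expansion of the same shape for shifted primes appears in \cite{Seh}.) He also showed \cite[Thm. 2]{Wei} that
\begin{equation}\label{old2}
\log A(t),\ \log B(t) = -y+\min_{|s-y\log y|\le y} I(y,s)+O\left(\frac{y}{L(y)^c}\right)
\end{equation}
for some $c>0$, where
\begin{equation*}
I(y,s):=\int_e^{y}\log\left(1+xe^{-s/x}\right)\frac{dx}{\log x}+\int_y^{y\log y}\log\left(1+x^{-1}e^{s/x}\right)\frac{dx}{\log x},
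\end{equation*}
and that the error in \eqref{old2} is $O(\sqrt y\,(\log y)^2)$ under the Riemann hypothesis.

In this paper we make \eqref{old} uniform in $m$, determine the error that remains, and obtain asymptotic formulas for $A(t)$ and $B(t)$ themselves. Let $\rho$ run over the nontrivial zeros of $\zeta$, with multiplicity, and let $\Theta:=\sup\Re\rho$.

\begin{theorem}\label{thm1}
There is a constant $c>0$ such that, uniformly for $m\ge 1$ and $t\ge t_0$,
\begin{equation*}
A(t),B(t)=\exp\left\{-y\left(1+\sum_{j=2}^m\frac{a_j}{t^j}+O\left(\frac{(m+1)!}{(\log y)^{m+1}}+\min\left(y^{\Theta-1},L(y)^{-c}\right)\right)\right)\right\}.
\end{equation*}
The coefficients satisfy
\begin{equation*}
a_j=(-1)^{j+1}\,\frac{j!}{2}\,e^{j\gamma}\left(1+O\left(\frac{\log j}{j}\right)\right).
\end{equation*}
\end{theorem}

Thus the series in \eqref{old} diverges, and for large $m$ the first error term has the order of the first omitted term. Tenenbaum and Toulmonde \cite[Thm. 1.2]{TenToul} have a comparable uniform expansion of $B(t)$ near $t=1$. According to the recent preprint \cite{OAI} one has $\Theta\le 7/8$, which makes the second error term $O(y^{-1/8})$. None of our proofs depends on \cite{OAI}.

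The terms of the series are smallest when $j$ is near $\log y$. We therefore define
\begin{equation*}
M(t):=\exp\Bigg\{-y\Bigg(1+\sum_{2\le j\le \log y}\frac{a_j}{t^j}\Bigg)\Bigg\},\qquad
R_A(y):=\log\frac{A(t)}{M(t)},\qquad R_B(y):=\log\frac{B(t)}{M(t)}.
\end{equation*}
The next result identifies these remainders in terms of the absolutely convergent sum
\begin{equation*}
Z(y):=\sum_\rho\frac{y^\rho}{\rho(1-\rho)}.
\end{equation*}

\begin{theorem}\label{thm2}
\begin{enumerate}
\item[(i)] For $t\ge t_0$ we have
\begin{align*}
R_A(y)&=Z(y)+(2-2\sqrt2)\sqrt y+O\left(y^\Theta(\log t)^2/t\right),\\
R_B(y)&=Z(y)+2\sqrt y+O\left(y^\Theta(\log t)^2/t\right).
\end{align*}
\item[(ii)] If $\Theta>1/2$, then $R_A(y)$ and $R_B(y)$ are $\Omega_\pm(y^{\Theta-\eps})$ for every $\eps>0$.
\item[(iii)] The main term in \eqref{old2} equals $\log M(t)+O(y^{1/3})$. Hence (i) and (ii) also hold for the errors in \eqref{old2}.
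\end{enumerate}
\end{theorem}

If $\Theta=1/2$, then $|Z(y)|/\sqrt y\le\sum_\rho|\rho|^{-2}=2+\gamma-\log 4\pi=0.0461\ldots$. So, whatever its value, the exponent $\Theta$ in Theorem \ref{thm1} cannot be lowered, and we obtain the following criterion.

\begin{corollary}\label{RH}
Under the Riemann hypothesis we have, for large $t$,
\begin{equation*}
-0.88\sqrt y<R_A(y)<-0.78\sqrt y,\qquad 1.95\sqrt y<R_B(y)<2.05\sqrt y.
\end{equation*}
Each of the two statements ``$A(t)<M(t)$ for all large $t$'' and ``$B(t)>M(t)$ for all large $t$'' is equivalent to the Riemann hypothesis.
\end{corollary}

This is an analog, for densities, of the criteria of Robin \cite{Robin} and Nicolas \cite{Nic83} for extreme values. The sum $Z$ and the constants $2$ and $2-2\sqrt2$ occur in that setting too (see Ramanujan \cite{Ram} and Nicolas \cite{Nic12}). Our use of the explicit formula and of Landau's theorem is modeled on the work of Nicolas.

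From now on $f(n)$ is either $\sigma(n)/n$ or $n/\varphi(n)$, and $F$ is $A$ or $B$ accordingly. Let
\begin{equation*}
W(s):=\prod_p W_p(s),\qquad W_p(s):=\left(1-\frac1p\right)\sum_{j\ge0}\frac{f(p^j)^s}{p^j},\qquad g(s):=\log W(s).
\end{equation*}
We write $g_A$ and $g_B$ when the two cases must be distinguished. In \cite[Lemma 2]{Wei}, $B(t)$ is shown to agree with $\min_s W(s)t^{-s}$ up to a factor $O(y\log y)$, for $t$ in a certain set. We find the factor for all large $t$.

\begin{theorem}\label{thm3}
For $t\ge t_0$ let $s$ be the solution of $g'(s)=\log t$. Then
\begin{equation*}
F(t)=\frac{W(s)\,t^{-s}}{s\sqrt{2\pi g''(s)}}\left(1-\frac{11}{24y}+O\left(\frac1{ty}\right)\right)
=\frac{1+O(1/t)}{\sqrt{2\pi y}}\,\min_{w\ge0}\frac{W(w)}{t^w}.
\end{equation*}
\end{theorem}

Saddle-point formulas are known for the random Euler products that model values of $L$-functions \cite{GS, LRW, Mine}, and we follow the same general plan. Our distributions are singular, and we obtain the required decay of $W$ on vertical lines from exponential sums.

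Theorem \ref{thm3} also yields the true size of $B(t)/A(t)$, which sharpens \cite[Thm. 3]{Wei}. No hypothesis on the zeros is needed.

\begin{theorem}\label{AB}
For $t\ge t_0$ we have
\begin{equation*}
B(t)=A(t)\exp\left\{2\sqrt{2y}\,\left(1+O(1/t)\right)\right\}.
\end{equation*}
\end{theorem}

Finally, we determine the exact range in which these densities describe the integers up to $N$. Let $\Phi$ be the standard normal distribution function.

\begin{theorem}\label{thmN}
Uniformly for $N\ge1$ and $t\ge t_0$,
\begin{equation*}
\left|\{n\le N: f(n)\ge t\}\right|=NF(t)\left\{\Phi\left(\frac{\sqrt3\,\log y}{\pi\sqrt y}\,\big(\log N-\mu(t)\big)\right)+O\left(\frac1t\right)\right\},
\end{equation*}
where, with $s$ as in Theorem \ref{thm3},
\begin{equation*}
\mu(t):=\sum_{p\le s}\frac{(1-1/p)\log p}{W_p(s)}\sum_{j\ge1}\frac{jf(p^j)^s}{p^j}
=y\left(1+\frac{\pi^2}{6(\log y)^2}+O\left(\frac1{t^3}\right)\right).
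\end{equation*}
\end{theorem}

\begin{corollary}\label{range}
Let $t_N=e^\gamma\left(\log\log N-C/(\log\log N)^2\right)$. As $N\to\infty$, the formula
\begin{equation*}
|\{n\le N:f(n)\ge t\}|\sim NF(t)
\end{equation*}
holds uniformly for $1\le t\le t_N$ if $C>\pi^2/6$, and fails at $t=t_N$ if $C<\pi^2/6$.
\end{corollary}

\section{The derivatives of $\log W(s)$}

Let $\nu_p$ be independent random variables with $\PP(\nu_p=j)=(1-1/p)p^{-j}$ for $j\ge0$. Put $X_p=\log f(p^{\nu_p})$ and $X=\sum_pX_p$. Then $W(s)=\EE e^{sX}$, and $F(t)=\PP(X\ge\log t)$ by the Erd\H{o}s--Wintner theorem. Let $\PP_s$ be the probability measure with density $e^{sX}/W(s)$ with respect to $\PP$. Under $\PP_s$ the $\nu_p$ are still independent,
\begin{equation*}
q_p(j):=\PP_s(\nu_p=j)
\end{equation*}
is proportional to $f(p^j)^sp^{-j}$, and $g^{(r)}(s)$ is the $r$-th cumulant of $X$. Variances and covariances will always refer to $\PP_s$.

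Unless stated otherwise $s$ and $t$ are large, and we write
\begin{equation*}
s=z\log z,\qquad \ell=\log z,\qquad \lambda=\log y,\qquad u(x)=\frac sx-\log x,
\end{equation*}
\begin{equation*}
h(u)=\log(1+e^u),\qquad k(u)=\log(1+e^{-|u|})=h(u)-\max(u,0).
\end{equation*}
By $k'$ we mean the right derivative. Note that $u(z)=0$ and that, integrating over $\mathbb R$,
\begin{equation*}
\int h''(u)\,du=1,\qquad \int u^2h''(u)\,du=\frac{\pi^2}3,\qquad \int uk'(u)\,du=-\frac{\pi^2}6 .
\end{equation*}
Let $\mathcal P$ be the set of primes in $(2z/3,2z]$. Since $e^{-u(x)}=xz^{-z/x}$, we have for fixed $r\ge0$
\begin{equation}\label{outside}
(z/x)^re^{-u(x)}\ll z^{-1/2}\quad(2\le x\le 2z/3+1),\qquad e^{u(x)}\le\sqrt z/x\quad(x\ge2z).
\end{equation}

For $x\asymp z$ we substitute $x=z/(1+v)$, so that $u=\ell v+\log(1+v)$. With $\eps=1/\ell$,
\begin{equation}\label{K}
\frac{|dx|}{\log x}=z\eps^2K(\eps u,\eps)\,du,\qquad K(w,\eps):=\frac1{(1+v)(1+v+\eps)(1-\eps\log(1+v))},
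\end{equation}
where $v=v(w,\eps)$ solves $v+\eps\log(1+v)=w$. By Rouch\'e's theorem there is an $\eps_0>0$ such that $v$ and $K$ are holomorphic and bounded for complex $|w|\le0.9$, $|\eps|\le\eps_0$. For integers $r\ge0$,
\begin{equation}\label{Kr}
(1+v)^rK(w,\eps)=(1+w)^{r-2}+\eps K_r^*(w,\eps),
\end{equation}
with $K_r^*$ holomorphic and $K_r^*(0,0)=-1$. If $G$ is a fixed function of bounded variation with $G(u)\ll e^{-|u|/2}$, the prime number theorem now gives, for any fixed $C\ge 4$,
\begin{equation}\label{primesum}
\begin{split}
\sum_{p\in\mathcal P}\left(\frac zp\right)^rG(u(p))
&=\frac z{\ell^2}\int_{|u|\le\ell/3}G(u)(1+v)^rK(\eps u,\eps)\,du+O\left(\frac z{\ell^C}\right)\\
&=\frac z{\ell^2}\int_{\mathbb R} G(u)\left(1+\frac{(r-2)u-1}\ell\right)du+O\left(\frac z{\ell^4}\right).
\end{split}
\end{equation}

Define $\nu_p^*$ to be $1$ for $p\le2z/3$, $\min(\nu_p,1)$ for $p\in\mathcal P$, and $0$ for $p>2z$.

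\begin{lemma}\label{local}
Let $r\ge1$ be fixed.
\begin{enumerate}
\item[(i)] For $p\in\mathcal P$ we have $\EE_s\nu_p^*=h'(u(p))+O(\ell/z)$ and $pX_p=\nu_p^*+O(1/z)$.
\item[(ii)] $\sum_{p\notin\mathcal P}\EE_s\left|X_p+\nu_p^*\log(1-1/p)\right|^r\ll z^{1/2-r}$.
\item[(iii)] $\sum_{p\le z^5}\EE_s\left|(\nu_p-\nu_p^*)\log p\right|^r\ll z^{2/3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $j\ge1$ we have $\log f(p^j)=1/p+O(p^{-2})$. Hence for $p>2z/3$
\begin{equation*}
\frac{1-q_p(0)}{q_p(0)}=e^{u(p)}\left(1+O(\ell/z)\right),
\end{equation*}
and the same estimate holds for $q_p(1)/q_p(0)$. This gives (i). By \eqref{outside},
\begin{equation}\label{q0}
\begin{split}
1-q_p(0)&\ll\sqrt z/p\qquad(p>2z),\\
q_p(0)\le q_p(0)/q_p(1)\le pe^{-s/(p+1)}&\ll z^{-1/2}(p/z)^r\qquad(p\le2z/3).
\end{split}
\end{equation}
This proves (ii) when $F=B$. When $F=A$ there is a further term $O(q_p(j)n^{-r})$ for each $n=p^{j+1}$ with $p\le 2z/3$ and $j\ge1$. As $\log(f(p^{j+1})/f(p^j))\ge1/(2n)$, we have
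\begin{equation*}
q_p(j)\le q_p(j)/q_p(j+1)\le pe^{-s/(2n)}\ll(n/z)^r\qquad(n\le z/3),
\end{equation*}
again by \eqref{outside}. So each further term is $\ll\max(n,z)^{-r}$. There are $O(\sqrt x)$ such $n$ up to $x$, and (ii) follows.

If $j\ge i\ge0$ and $p^{i+1}\ge s$, then $f(p^j)^s\ll f(p^i)^s$, and so
\begin{equation}\label{geom}
q_p(j)\ll p^{i-j}.
\end{equation}
Thus $\EE_s(\nu_p\log p)^r\ll\ell^r$ for $p\le\sqrt s$, while $\sum_{j\ge2}j^rq_p(j)\ll1/p$ for $p>\sqrt s$. Together with \eqref{q0}, this shows that the sum in (iii) is $\ll\sqrt z\,\ell^{r+1}$.
\end{proof}

\begin{lemma}\label{deriv}
We have
\begin{equation*}
g'(s)=\gamma+\log\ell+\frac{\pi^2}{6\ell^3}+O(\ell^{-4})
\end{equation*}
and, for each fixed integer $r\ge2$,
\begin{equation*}
s^rg^{(r)}(s)=(-1)^r(r-2)!\,z\left(1+O(1/\ell)\right),\qquad \sum_p\EE_s|X_p-\EE_sX_p|^r\ll z^{1-r}.
\end{equation*}
\end{lemma}

\begin{proof}
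Lemma \ref{local} gives the last bound, as well as
\begin{equation*}
g'(s)=-\sum_{p\le z}\log(1-1/p)+\sum_{p\in\mathcal P}\frac{k'(u(p))}p+O(z^{-1/2}).
\end{equation*}
The first claim follows from the prime number theorem and \eqref{primesum}. A Bernoulli variable with mean $h'(u)$ has $r$-th cumulant $h^{(r)}(u)$. So Lemma \ref{local} also gives
\begin{equation*}
s^rg^{(r)}(s)=\ell^r\sum_{p\in\mathcal P}(z/p)^rh^{(r)}(u(p))+O(\ell^r\sqrt z).
\end{equation*}
We apply the first line of \eqref{primesum}, insert \eqref{Kr}, and integrate by parts $r-2$ times. The result is $(-1)^r(r-2)!\,z\int h''(u)\,du+O(z/\ell)$.
\end{proof}

Since $g$ is strictly convex, the equation $g'(s)=\log t$ sets up a bijection between large $s$ and large $t$. We call its solution the saddle point. It minimizes $W(s)t^{-s}$, and it satisfies
\begin{equation}\label{saddle}
\lambda=\ell+\frac{\pi^2}{6\ell^2}+O(\ell^{-3}).
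\end{equation}

\section{Proof of Theorem \ref{thm3}}

With Theorem \ref{thmN} in mind, we carry along the random variable
\begin{equation*}
V:=\sum_{p\le z^5}\nu_p\log p.
\end{equation*}

\begin{lemma}\label{decay}
For $z^{3/5}\le|\tau|\le z^8$ and $|\xi|\le z^{-9/20}$ we have
\begin{equation*}
\left|\EE_se^{i\tau X+i\xi V}\right|\le\exp(-z^{1/6}).
\end{equation*}
\end{lemma}

\begin{proof}
The interval $\mathcal I=(z,z+z/\ell]$ contains $\sim z/\ell^2$ primes. For these $u(p)\ll1$, so $q_p(0),q_p(1)\gg1$. Let $\beta(x)=\pm\frac\tau{2\pi}\log(1\pm1/x)$, with the upper signs for $A$ and the lower signs for $B$. Writing $\|\cdot\|$ for the distance to the nearest integer, we get
\begin{equation*}
\left|\EE_se^{i\tau X+i\xi V}\right|\le\exp\Bigg(-c\sum_{p\in\mathcal I}\left\|\beta(p)+\frac{\xi\log p}{2\pi}\right\|^2\Bigg).
\end{equation*}
If $|\tau|\le z$, then $z^{-2/5}\ll|\beta(p)|\le1/4$ and the sum is $\gg z^{1/5}/\ell^2$. For $|\tau|>z$ we show that only $O(z/\ell^3)$ integers $n\in\mathcal I$ satisfy $\|\beta(n)\|\le\ell^{-3}$. The sum is then $\gg z/\ell^8$.

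If $z<|\tau|\le z^{3/2}$ we use $|\beta'|\asymp|\tau|/z^2$. The number of such $n$ is
\begin{equation*}
\ll\left(1+\frac{|\tau|}z\right)\left(1+\frac{z^2}{|\tau|\ell^3}\right)\ll\frac z{\ell^3}.
\end{equation*}
If $|\tau|>z^{3/2}$ and $1\le a\le\ell^3$, choose $r$ with $2\le r\le8$ and $\Lambda:=a|\tau|z^{-r-1}\in(z^{-3/2},z^{-1/2}]$. Then $|a\beta^{(r)}|\asymp\Lambda$ on $\mathcal I$. With $q=2^{r-1}$, van der Corput's estimate \cite[Thms. 5.9, 5.11, 5.13]{Tit} gives
\begin{equation*}
\sum_{n\in\mathcal I}e^{2\pi ia\beta(n)}\ll z\Lambda^{1/(2q-2)}+z^{1-2/q}\Lambda^{-1/(2q-2)}\ll z^{1-c}.
\end{equation*}
The required count follows from the Erd\H{o}s--Tur\'an inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $\delta=z^{-3}$ and
\begin{equation*}
\chi(x)=\frac{\max(x+\delta,0)-\max(x,0)}\delta=\frac1{2\pi i}\int_{\Re w=s}e^{wx}\,\frac{e^{\delta w}-1}{\delta w^2}\,dw.
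\end{equation*}
The indicator function of $x\ge0$ lies between $\chi(x-\delta)$ and $\chi(x)$. Let $|\alpha|\le3\delta$, $|\xi|\le z^{-9/20}$ and $w=s+i\tau$. The kernel $e^{\alpha w}(e^{\delta w}-1)/(\delta w^2)$ is always $O(z^3/|w|^2)$, and it equals $1/w+O(\delta)$ for $|\tau|\le z^{3/5}$. We use Lemma \ref{decay} for $z^{3/5}\le|\tau|\le z^8$ and the trivial bound for $|\tau|>z^8$ to obtain
\begin{equation}\label{inv}
\EE\, e^{i\xi V}\chi(X-\log t+\alpha)=\frac{W(s)}{2\pi t^s}\left\{\int_{|\tau|\le z^{3/5}}\EE_s\left(e^{i\tau(X-\log t)+i\xi V}\right)\frac{d\tau}{s+i\tau}+O(z^{-2})\right\}.
\end{equation}

Take $\xi=0$, and put $x=\tau\sqrt{g''(s)}$, $Q=s\sqrt{g''(s)}$, $\kappa_r=g^{(r)}(s)/g''(s)^{r/2}$. By Lemma \ref{deriv} the quantities $Q$, $\kappa_3$, $\kappa_4$ equal $z^{1/2}$, $-z^{-1/2}$, $2/z$, up to factors $1+O(1/\ell)$. In the range of integration $\sum_p\EE_s|\tau(X_p-\EE_sX_p)|^3\ll z^{-1/5}$. So we may expand the logarithm of each centered local factor, and since $\EE_sX=\log t$ we get
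\begin{equation*}
\EE_se^{i\tau(X-\log t)}=\exp\left(-\frac{x^2}2-\frac{i\kappa_3x^3}6+\frac{\kappa_4x^4}{24}+O\left(\frac{|x|^5\ell^5}{z^{3/2}}\right)\right).
\end{equation*}
Also $d\tau/(s+i\tau)=Q^{-1}(1-ix/Q-x^2/Q^2+O(|x/Q|^3))\,dx$. Hence \eqref{inv} equals
\begin{equation*}
\frac{W(s)t^{-s}}{Q\sqrt{2\pi}}\left(1+\frac{\kappa_4}8-\frac{5\kappa_3^2}{24}-\frac{\kappa_3}{2Q}-\frac1{Q^2}+O\left(\frac{\ell^5}{z^{3/2}}\right)\right).
\end{equation*}
Now $\frac14-\frac5{24}+\frac12-1=-\frac{11}{24}$, and $z=y(1+O(t^{-2}))$ by \eqref{saddle}. The choices $\alpha=0$ and $\alpha=-\delta$ give the theorem.
\end{proof}

The other values of $\alpha$ show that
\begin{equation}\label{shift}
\PP(|X-\log t|\le\delta)\ll F(t)/z.
\end{equation}

\section{The coefficients $a_j$}

The smooth part of $g(s)$ will be
\begin{equation}\label{g0}
g_0(s):=s(\gamma+\log\ell)-z+z\,b(\ell),\qquad b(\ell):=\frac1z\int_2^sk(u(x))\frac{dx}{\log x}.
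\end{equation}
The next two lemmas are uniform counterparts of \cite[Lemmas 5 and 6]{Wei}.

\begin{lemma}\label{bj}
There are real numbers $b_j=(-1)^j\frac{j!}2\left(1+O\left(\frac{\log j}j\right)\right)$ such that, for integers $J$ with $|J-\ell|\le3$,
\begin{equation*}
b(\ell)=S_J(\ell)+O(z^{-2/3}),\qquad\mbox{where}\quad S_J(\ell):=\sum_{j=2}^J\frac{b_j}{\ell^j}.
\end{equation*}
\end{lemma}

\begin{proof}
For real $u$ let $\varrho=\max(|u|/0.9,1/\eps_0)$. By Cauchy's inequality, $K(\eps u,\eps)=\sum_{n\ge0}K_n(u)\eps^n$ with polynomials $K_n(u)\ll\varrho^n$. Define
\begin{equation*}
b_j=\int_{\mathbb R}k(u)K_{j-2}(u)\,du.
\end{equation*}
The $x$ with $|u(x)|>0.8\ell$ contribute $O(\ell z^{-0.8})$ to $b(\ell)$. For the other $x$ we use \eqref{K}. If $|u|\le0.8\ell$, then $\varrho/\ell\le8/9$, so the sum $\sum_{n\le J-2}K_n(u)\ell^{-n}$ differs from $K$ by $O((\varrho/\ell)^{J-1})$. If $|u|>0.8\ell$, this sum is $\ll J(1+(\varrho/\ell)^{J-1})$. Since $k(u)\le e^{-|u|}$, Stirling's formula gives
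\begin{equation*}
b(\ell)-S_J(\ell)\ll\ell z^{-0.8}+\frac{(J-1)!}{(0.9\ell)^{J-1}}\ll z^{-2/3}.
\end{equation*}

We now compute $b_j$. The coefficient of $u^i$ in $\eps^2K(\eps u,\eps)$ is the residue at $v=0$ of
\begin{equation*}
\frac{(1+v)^{-2}}{(\ell-\log(1+v))(\ell v+\log(1+v))^{i+1}}
=\sum_{a,r\ge0}\frac{(-1)^r}{\ell^{\,i+a+r+2}}\binom{i+r}r\frac{\log^{a+r}(1+v)}{v^{i+r+1}(1+v)^2}.
\end{equation*}
Let $P_n(x)=(x+2)(x+3)\cdots(x+n+1)$. Differentiating the binomial series of $(1+v)^{-x-2}$ with respect to $x$, we see that the coefficient of $v^n$ in $(1+v)^{-2}\log^q(1+v)$ is $(-1)^{n+q}P_n^{(q)}(0)/n!$. The integral $\int u^ik(u)\,du$ vanishes for odd $i$. For even $i$ it is $2\,i!\,\omega_i$, where
\begin{equation*}
\omega_i=\sum_{n\ge1}\frac{(-1)^{n+1}}{n^{i+2}},\qquad 1-2^{-i-2}<\omega_i<1.
\end{equation*}
Therefore
\begin{equation}\label{bformula}
(-1)^jb_j=2\sum_{\substack{a+r+i=j-2\\ i\ \mathrm{even}}}\omega_i\,\frac{P_{j-2-a}^{(a+r)}(0)}{r!},
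\end{equation}
a sum of nonnegative terms. The terms with $a=0$ contribute
\begin{equation*}
P_{j-2}(1)+(-1)^jP_{j-2}(-1)+O\left(2^{-j}P_{j-2}(2)\right)=\frac{j!}2+O((j-2)!).
\end{equation*}
The terms with a given $a\ge1$ contribute at most
\begin{equation*}
2P_{j-2-a}^{(a)}(1)\le(j-a)!\,(\log j)^a\le j!\left(\frac{e\log j}j\right)^a.
\end{equation*}
Summing over $a$ completes the proof.
\end{proof}

Formula \eqref{bformula} gives $b_2=-b_3=\pi^2/6$ and $b_4=\pi^2/6+7\pi^4/60$, in agreement with \cite{Wei}. For a function $S$ put
\begin{equation*}
\Psi_S(\eta,\lambda):=e^\eta\Big((\lambda+\eta)\log(1+\eta/\lambda)-1+S(\lambda+\eta)\Big).
\end{equation*}
Since $\log t=\gamma+\log\lambda$, Lemma \ref{bj} shows that
\begin{equation}\label{gPsi}
g_0(s)-s\log t=y\,\Psi_{S_J}(\ell-\lambda,\lambda)+O(y^{1/3})\qquad(|\ell-\lambda|\le1,\ |J-\lambda|\le2).
\end{equation}

\begin{lemma}\label{cj}
There are real numbers $c_j=b_j+O(j!/j^2)$ with the following property. For large $J$ and $\lambda\in[J-2,J+2]$, the minimum of $\Psi_{S_J}(\eta,\lambda)$ over $-1\le\eta\le1$ is attained at a point $\eta_J(\lambda)\ll\lambda^{-2}$ that is continuous in $\lambda$, and it equals
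\begin{equation*}
-1+\sum_{2\le j\le\lambda}\frac{c_j}{\lambda^j}+O(e^{-2\lambda/3}).
\end{equation*}
\end{lemma}

\begin{proof}
Call $S(w)=\sum_{j=2}^J\beta_jw^{-j}$ admissible if the $\beta_j$ are real and $|\beta_j|\le|b_j|$. For large $J$ and complex $|w|\ge J/2-2$ we have, because $2/e<3/4$,
\begin{equation*}
|w^2S(w)|\ll\sum_{j=2}^Jj!\,(J/2-2)^{2-j}\ll\sum_{j\ge2}j^{5/2}(3/4)^j\ll1.
\end{equation*}
So for complex $|\eta|\le1$ and $|\lambda|\ge J/2$,
\begin{equation*}
e^{-\eta}\frac{\partial\Psi_S}{\partial\eta}=(\lambda+\eta+1)\log\left(1+\frac\eta\lambda\right)+(S+S')(\lambda+\eta)=\eta+O\left(\frac{|\eta|}{|\lambda|}+\frac1{|\lambda|^2}\right).
\end{equation*}
By Rouch\'e's theorem this has exactly one zero $\eta_S(\lambda)$ in $|\eta|\le1$. The zero is holomorphic in $\lambda$ and is $O(|\lambda|^{-2})$. For real $\lambda$ it is real, and it minimizes $\Psi_S$ on $[-1,1]$. The function
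\begin{equation*}
S^*(\lambda):=1+\Psi_S(\eta_S(\lambda),\lambda)
\end{equation*}
is holomorphic and $O(|\lambda|^{-2})$ for $|\lambda|\ge J/2$. All implied constants here are absolute.

Suppose that $S$ and $S+T$ are admissible. We differentiate $(S+xT)^*$ with respect to $x\in[0,1]$. As $\eta_x:=\eta_{S+xT}(\lambda)$ is a critical point, we find that
\begin{equation}\label{envelope}
(S+T)^*(\lambda)-S^*(\lambda)=\int_0^1e^{\eta_x}T(\lambda+\eta_x)\,dx=T(\lambda)+O\left(|\lambda|^{-2}\max_{|\eta|\le1}|T(\lambda+\eta)|\right).
\end{equation}
Letting $\lambda\to\infty$, we see that the coefficient of $\lambda^{-j}$ in $S_J^*$ is the same for all large $J\ge j$. Call it $c_j$. For real $\lambda$ with $|\lambda-J|\le2$, Cauchy's inequality shows that the terms of $S_J^*$ with $j>J$ contribute $O(2^{-\lambda})=O(e^{-2\lambda/3})$.

To estimate $c_j$ for large $j$, apply \eqref{envelope} on the circle $|\lambda|=j/2$, with $J=j$, $S=S_{\lfloor j/2\rfloor}$ and $S+T=S_j$. On this circle
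\begin{equation*}
\max_{|\eta|\le1}|T(\lambda+\eta)|\ll\sum_{j/2<i\le j}i!\,(j/2-1)^{-i}\ll j!\,(j/2)^{-j},
\end{equation*}
since the terms increase, and do so geometrically for $i\ge3j/4$. The function $S^*$ is bounded for $|\lambda|\ge j/4$, so its $j$-th coefficient is $O((j/4)^j)$. Comparing coefficients, we get
\begin{equation*}
c_j=b_j+O\left(j!/j^2+(j/4)^j\right)=b_j+O(j!/j^2).
\end{equation*}
In particular, the terms $c_j\lambda^{-j}$ with $j$ between $J$ and $\lambda$ are $O(\sqrt\lambda\,e^{-\lambda})$. The lemma follows with $\eta_J=\eta_{S_J}$.
\end{proof}

\section{The product $W(s)$ and the zeros of $\zeta$}

\begin{lemma}\label{gAB}
We have $g_B(s)-g_A(s)=2\sqrt{2z}\,(1+O(1/\ell))$.
\end{lemma}

\begin{proof}
Let $q_p(j)$ refer to the case $F=B$. Then $g_B-g_A=\sum_pd_p$, where $d_p\ge0$ is given by
\begin{equation*}
e^{-d_p}=q_p(0)+(1-q_p(0))\left(1-\frac1p\right)\sum_{j\ge1}p^{1-j}(1-p^{-j-1})^s.
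\end{equation*}
Define $x_0$ by $x_0^2\log x_0=s$, so that $x_0=\sqrt{2z}\,(1+O(1/\ell))$.

For every $j\ge1$ we have $e^{-d_p}\ge p^{1-j}(1-p^{-j-1})^s$. For $p>x_0$ we take $j=1$ and get $d_p\le s/p^2+O(s/p^4)$. For $s^{1/3}<p\le x_0$ we take $j=2$ and get $d_p\le\log p+O(1)$. For $p\le s^{1/3}$, the least $j$ with $p^{j+1}\ge s$ gives $d_p\ll\ell$.

If $p\le z/2$, then $q_p(0)\le pe^{-s/p}\le1/p$, so $e^{-d_p}\le e^{-s/p^2}+2/p$. Thus $d_p\ge\min(\log p,s/p^2)-\log3$ for $p\le2x_0$, and $d_p\ge s/p^2-2x_0^{1/4}/p$ for $2x_0<p\le z/2$. Since $\sum_{p>z/2}s/p^2\ll1$, these bounds give
\begin{equation*}
\sum_pd_p=\sum_{p\le x_0}\log p+\sum_{p>x_0}\frac s{p^2}+O\left(\frac{x_0}\ell\right)=2x_0\left(1+O(1/\ell)\right).\qedhere
\end{equation*}
\end{proof}

Let $D(x)=\pi(x)-\int_2^xdv/\log v$. For $s\ge0$ define
\begin{equation*}
H(s):=\int_{2^-}^\infty\left(h\left(\frac sx-\log x\right)-\frac sx\right)dD(x),
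\end{equation*}
an improper integral which converges by the prime number theorem.

\begin{lemma}\label{explicit}
We have $g_B(s)-g_0(s)=H(s)+O(1)$. Moreover $H(s)\ll z/L(z)^c$ and
\begin{equation}\label{HZ}
H(s)=Z(z)+2\sqrt z+O\left(z^\Theta(\log\ell)^2/\ell\right).
\end{equation}
\end{lemma}

\begin{proof}
With $u_p=-(s+1)\log(1-1/p)-\log p$ we have
\begin{equation*}
\log W_p(s)=\log(1-1/p)+h(u_p)=-s\log(1-1/p)-\log p+h(-u_p).
\end{equation*}
For $p\le z/2$ we have $u_p\ge u(p)\ge\ell$, so this equals $h(u(p))-s(\log(1-1/p)+1/p)+O(1/z)$. For $z/2<p\le s$ it equals $h(u(p))+O(s/p^2)$, and for $p>s$ it is $O(s/p^2)$. With Mertens' constant $C_0=\gamma+\sum_p(\log(1-1/p)+1/p)$ we obtain
\begin{equation*}
g_B(s)=(\gamma-C_0)s+\sum_{p\le s}h(u(p))+O(1).
\end{equation*}
On the other hand, \eqref{g0} can be written as
\begin{equation}\label{g0h}
g_0(s)=(\gamma+\log\log2)s+\int_2^sh(u(x))\frac{dx}{\log x}-2.
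\end{equation}
The first claim follows, because $\int_{2^-}^\infty dD(x)/x=C_0+\log\log2$ and $\int_s^\infty h(u(x))\,dD(x)\ll1$.

Let $\theta$ and $\psi$ be Chebyshev's functions. Integration by parts gives
\begin{equation}\label{Hphi}
H(s)=-\int_2^\infty\phi'(x)(\theta(x)-x)\,dx+O(1),\qquad \phi(x):=\frac{k(u(x))}{\log x}-\min\left(1,\frac s{x\log x}\right).
\end{equation}
Write $\phi'(x)=zx^{-2}\mathbf 1_{x>z}+r(x)$. The function $r$ has a jump of size $O(1/z)$ at $z$. For $x\ne z$ and $i=0,1$,
\begin{equation*}
x^ir^{(i)}(x)\ll\frac{z(1+\log(x/z))}{x^2\log x}\mathbf 1_{x>z}+\frac{(1+s/x)^{i+1}e^{-|u(x)|}}{x\log x}.
\end{equation*}
From \eqref{outside} and $\int_{2z/3}^{2z}e^{-|u(x)|}dx\ll z/\ell$ we deduce that $\phi'(x)\ll\min(1/z,z/x^2)$ and that, for fixed $0\le\beta<1$,
\begin{equation}\label{rbounds}
\int_2^\infty|r(x)|x^\beta dx\ll\frac{z^\beta}\ell,\qquad\int_2^\infty x^{1+\beta}|dr(x)|\ll z^\beta.
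\end{equation}
The bound for $\phi'$ and the estimate $\theta(x)-x\ll x/L(x)^c$ give $H(s)\ll z/L(z)^c$, with a smaller $c$. If $\Theta=1$ this already proves \eqref{HZ}, since $Z(z)\ll z/\ell$ by the classical zero-free region.

Let $\Theta<1$. As $\psi(x)-\theta(x)=\sqrt x\,(1+O(1/\log x))$, \eqref{rbounds} yields
\begin{equation*}
\int_2^\infty\phi'(x)(\psi(x)-\theta(x))\,dx=2\sqrt z+O(\sqrt z/\ell).
\end{equation*}
Next we use the explicit formula \cite[Thm. 28]{Ing}
\begin{equation*}
\int_0^x(\psi(v)-v)\,dv=-\sum_\rho\frac{x^{\rho+1}}{\rho(\rho+1)}+O(x).
\end{equation*}
After an integration by parts it gives
\begin{equation*}
-z\int_z^\infty\frac{\psi(x)-x}{x^2}\,dx=\sum_\rho\frac{z^\rho}{\rho(\rho+1)}\left(\frac2{1-\rho}-1\right)+O(1)=Z(z)+O(1).
\end{equation*}
It also shows that $\psi(x)-x$ is the sum of $-\sum_{|\rho|\le\ell}x^\rho/\rho\ll x^\Theta(\log\ell)^2$ and a function having a primitive that is $O(x^{1+\Theta}(\log\ell)/\ell+x)$. We integrate the second part by parts, and \eqref{rbounds} gives
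\begin{equation*}
\int_2^\infty r(x)(\psi(x)-x)\,dx\ll z^\Theta(\log\ell)^2/\ell.
\end{equation*}
Inserting these three estimates into \eqref{Hphi} proves \eqref{HZ}.
\end{proof}

If no zero has real part $\Theta$, the error term in \eqref{HZ} may exceed $Z(z)$. The oscillation of $H$ therefore needs a separate argument.

\begin{lemma}\label{osc}
If $1/2<\vartheta<\Theta$, then $H(s)/s^\vartheta$ is unbounded above and below as $s\to\infty$.
\end{lemma}

\begin{proof}
The function $H$ is smooth on $[0,\infty)$, with $H''(s)=\int x^{-2}h''(s/x-\log x)\,dD(x)$. As $s\to\infty$ we have $H(s)=o(s)$ and, trivially, $H'(s)\ll\log s$. Let $\widehat H(w)=\int_1^\infty H(s)s^{-w-1}ds$, for $1<\Re w<2$. We write $\equiv$ for equality up to a function holomorphic in the strip $1/2<\Re w<2$. Two integrations by parts and the substitution $s=ax$ give
\begin{equation}\label{mellin}
w(w-1)\widehat H(w)\equiv\int_0^\infty H''(s)s^{1-w}ds=\int_{2^-}^\infty x^{-w}\int_0^\infty h''(a-\log x)\,a^{1-w}da\,dD(x).
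\end{equation}
Locally uniformly in the strip, we have
\begin{equation*}
a^{1-w}=\frac1{\Gamma(w)}\int_0^{1/2}\xi^{w-1}ae^{-a\xi}d\xi+O\left(e^{-a/2}(1+a^{1-\Re w})\right).
\end{equation*}
As $h''(u)\le e^{-|u|}$, the error term contributes $O(x^{-1/2})$ to the inner integral in \eqref{mellin}. In the main term we may extend the integration to all real $a$, at a cost of $O(1/x)$. Both errors are holomorphic in $w$. Now
\begin{equation*}
\int_{\mathbb R}h''(a-\log x)\,ae^{-a\xi}da=-\frac\partial{\partial\xi}\left(x^{-\xi}\frac{\pi\xi}{\sin\pi\xi}\right),
\end{equation*}
and therefore
\begin{equation}\label{cont}
w(w-1)\widehat H(w)\equiv-\frac1{\Gamma(w)}\int_0^{1/2}\xi^{w-1}\frac\partial{\partial\xi}\left(\widehat D(w+\xi)\frac{\pi\xi}{\sin\pi\xi}\right)d\xi,
\end{equation}
where $\widehat D(w)=\int_{2^-}^\infty x^{-w}dD(x)$. The difference $\widehat D(w)-\log((w-1)\zeta(w))$ is holomorphic for $\Re w>1/2$. So \eqref{cont} continues $\widehat H$ to all $w$ in the strip for which the ray $w+[0,\infty)$ contains no zero of $\zeta$. This includes all real $w$ in the strip. There is no pole at $w=1$, since $H(s)=o(s)$.

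Choose a zero $\rho$ with $\Re\rho>\vartheta$ that is rightmost on its horizontal line, and let $n$ be its multiplicity. For $w=\rho+\eps$, the derivative in \eqref{cont} is $n/(\eps+\xi)+O(1)$ as $\eps\to0^+$. Hence the integral is
\begin{equation*}
n\int_0^\infty\frac{\xi^{w-1}}{\eps+\xi}\,d\xi+O(1)=\frac{n\pi\,\eps^{w-1}}{\sin\pi w}+O(1),
\end{equation*}
which is unbounded because $\Re\rho<1$.

Suppose that $Cs^\vartheta\pm H(s)\ge0$ for all $s\ge1$, for some $C$ and one choice of sign. By Landau's theorem \cite[Lemma 15.1]{MV}, the Mellin transform of a nonnegative function is singular at its real abscissa of convergence. So the integral defining $\widehat H(w)$ converges and is holomorphic for $\Re w>\vartheta$. This contradicts the behavior at $\rho$.
\end{proof}

\section{Proof of Theorems \ref{thm1}, \ref{thm2} and \ref{AB}}

We set $a_j:=-c_je^{j\gamma}$, with $c_j$ from Lemma \ref{cj}. Once Theorem \ref{thm1} is proved for these numbers, they must coincide with those in \eqref{old}, by the uniqueness of asymptotic expansions.

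Let $\Delta_F=g_F-g_0$ and $|J-\lambda|\le2$. Let $s_1$ be the saddle point, and let $s_0$ be the value of $s$ for which $\ell=\lambda+\eta_J(\lambda)$. At both points $\ell=\lambda+O(\lambda^{-2})$. By Theorem \ref{thm3},
\begin{equation*}
\log F(t)=g(s_1)-s_1\log t+O(t)\le g(s_0)-s_0\log t+O(t).
\end{equation*}
By \eqref{gPsi} and Lemma \ref{cj},
\begin{equation}\label{ming0}
g_0(s)-s\log t\ge\log M(t)+O(y^{1/3})\qquad(|\ell-\lambda|\le1),
\end{equation}
with equality at $s=s_0$. Consequently
\begin{equation}\label{sandwich}
\Delta_F(s_1)+O(y^{1/3})\le R_F(y)\le\Delta_F(s_0)+O(y^{1/3}).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm1}]
The estimate for $a_j$ is contained in Lemmas \ref{bj} and \ref{cj}. From \eqref{sandwich} and Lemmas \ref{gAB} and \ref{explicit} we get $R_F(y)\ll\min(y^\Theta,y/L(y)^c)$, which settles the case $m=\lfloor\lambda\rfloor$. Now $a_j/t^j\ll j!/\lambda^j$. The numbers $j!/\lambda^j$ decrease geometrically for $j\le\lambda/2$, are $O(y^{-3/4})$ for $\lambda/2\le j\le3\lambda/2$, and increase geometrically for $j\ge3\lambda/2$. So moving the point of truncation from $\lfloor\lambda\rfloor$ to any $m\ge1$ changes the sum by $O((m+1)!/\lambda^{m+1}+y^{-2/3})$.
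\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
(i) If $\ell=\lambda+O(\lambda^{-2})$, then $\sqrt z=\sqrt y\,(1+O(\lambda^{-2}))$ and
\begin{equation*}
Z(z)-Z(y)\ll y^\Theta\sum_\rho\frac{\min(1,|\rho|/\lambda^2)}{|\rho|^2}\ll\frac{y^\Theta(\log\lambda)^2}{\lambda^2}.
\end{equation*}
The claim follows from \eqref{sandwich} and Lemmas \ref{gAB} and \ref{explicit}.

(ii) We have $\Delta_F(s)=H(s)+O(\sqrt z)$. Every large $s$ occurs as $s_1$. It also occurs as $s_0$: take $J=\lfloor\ell\rfloor$ and solve $\lambda+\eta_J(\lambda)=\ell$ by the intermediate value theorem. Now apply Lemma \ref{osc} to the two sides of \eqref{sandwich}.

(iii) For $|s-y\log y|\le y$, the identity $h(-u)=h(u)-u$ and \eqref{g0h} give
\begin{equation*}
-y+I(y,s)=\int_e^{y\log y}h(u(x))\frac{dx}{\log x}-s\log\lambda-e=g_0(s)-s\log t+O(1).
\end{equation*}
This range of $s$ contains $s_0$, so the claim follows from \eqref{ming0}.
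\end{proof}

\begin{proof}[Proof of Theorem \ref{AB}]
Let $s_A$ and $s_B$ be the two saddle points. By Theorem \ref{thm3} and their minimizing property,
\begin{equation*}
(g_B-g_A)(s_B)+O(1)\le\log\frac{B(t)}{A(t)}\le(g_B-g_A)(s_A)+O(1).
\end{equation*}
It remains to apply Lemma \ref{gAB} and \eqref{saddle}.
\end{proof}

\section{Proof of Theorem \ref{thmN}}

Let $s$ be the saddle point and let $\mathcal A$ be the event $X\ge\log t$. Note that $\mu(t)=\sum_{p\le s}\EE_s\nu_p\log p$. By \eqref{geom} with $i=0$ we have $\EE_sV=\mu(t)+O(\ell)$. Lemma \ref{local}, the identity $\log p=\ell z/p-u(p)$ and \eqref{primesum} give
\begin{equation*}
\EE_sV=\theta(z)+\sum_{p\in\mathcal P}k'(u(p))\log p+O(z^{2/3})=z\left(1+\frac{\pi^2}{3\ell^2}+O(\ell^{-3})\right).
\end{equation*}
With \eqref{saddle}, this yields the stated estimate for $\mu(t)$.

\begin{lemma}\label{clt}
There is a number $\Sigma=\frac{\pi\sqrt z}{\sqrt3\,\ell}(1+O(1/\ell))$ such that, uniformly in $x$,
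\begin{equation*}
\PP(V\le x\mid\mathcal A)=\Phi\left(\frac{x-\EE_sV}\Sigma\right)+O(z^{-1/21}).
\end{equation*}
\end{lemma}

\begin{proof}
Let $U=V-sX$. By Lemma \ref{local}, $U$ and $zX$ differ from $-\sum_{\mathcal P}u(p)\nu_p^*$ and $\sum_{\mathcal P}(z/p)\nu_p^*$, respectively, by variables of variance $O(z^{2/3})$. Since $\Var\nu_p^*=h''(u(p))+O(\ell/z)$ for $p\in\mathcal P$, \eqref{primesum} gives
\begin{equation*}
\Var U=\frac{\pi^2z}{3\ell^2}\left(1+O(1/\ell)\right),\qquad\Cov(U,zX)\ll\frac z{\ell^3},\qquad\Var(zX)\sim\frac z{\ell^2}.
\end{equation*}
Completing the square, we have
\begin{equation*}
\Var(\tau X+\xi V)=g''(s)(\tau+s'\xi)^2+\Sigma^2\xi^2,
\end{equation*}
where $s'=s+\Cov(U,X)/\Var X\ll s$, and $\Sigma^2=\Var U-\Cov(U,X)^2/\Var X$ has the stated size.

Let $|\tau|\le z^{3/5}$ and $|\xi|\le z^{-9/20}$. By Lemmas \ref{local} and \ref{deriv}, the absolute third central moments of the independent summands of $\tau X+\xi V$ add up to $O(|\tau|^3z^{-2}+|\xi|^3z\ell^2)=O(z^{-1/5})$. Hence
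\begin{equation*}
\EE_se^{i\tau(X-\log t)+i\xi(V-\EE_sV)}=e^{-\Var(\tau X+\xi V)/2}\left(1+O(z^{-1/5})\right).
\end{equation*}
We insert this into \eqref{inv} and note that $s'\xi=o(z^{3/5})$. Removing the smoothing by \eqref{shift} and using Theorem \ref{thm3}, we get
\begin{equation*}
\EE\left(e^{i\xi(V-\EE_sV)}\mid\mathcal A\right)=e^{-\Sigma^2\xi^2/2}+O(z^{-1/5})\qquad(|\xi|\le z^{-9/20}).
\end{equation*}
The error here is also $O(|\xi|z^{3/2})$. Indeed, $\PP(\,\cdot\mid\mathcal A)\ll\sqrt z\,\PP_s(\cdot)$ by Theorem \ref{thm3}, and $\EE_s|V-\EE_sV|\ll z$. By Esseen's smoothing inequality, the two distribution functions differ by $O(\ell z^{-1/5}+z^{9/20}/\Sigma)=O(z^{-1/21})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmN}]
Let $Y=z^5$ and $\delta=z^{-3}$. Write $n'$ for the largest divisor of $n$ composed of primes $\le Y$, and let $X'=\sum_{p\le Y}X_p$. Since $f(p^j)$ is nondecreasing in $j$, we have $f(n)^s=\sum_{d\mid n}e_s(d)$ with $e_s\ge0$ multiplicative, and $\sum_{j\ge 0}e_s(p^j)p^{-j}=W_p(s)$. Therefore
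\begin{equation*}
\frac1N\sum_{n\le N}\left(f(n)^s-f(n')^s\right)\le W(s)-\prod_{p\le Y}W_p(s)=\EE\left(e^{sX}-e^{sX'}\right)\ll\frac{sW(s)}Y.
\end{equation*}
If $f(n)\ge t$ and $f(n)>e^\delta f(n')$, then $f(n)^s-f(n')^s\gg s\delta t^s$. The number of such $n\le N$ is thus $\ll NW(s)t^{-s}/(\delta Y)\ll NF(t)/z$. So it suffices to prove the asserted formula for
\begin{equation*}
N_\alpha:=\left|\{n\le N:f(n')\ge te^{-\alpha}\}\right|,\qquad\alpha\in\{0,\delta\}.
\end{equation*}
In the same way $\PP(\mathcal A,\ X-X'>\delta)\ll F(t)/z$. By \eqref{shift}, the event $\mathcal A_\alpha=\{X'\ge\log t-\alpha\}$ therefore differs from $\mathcal A$ by a set of probability $O(F(t)/z)$.

Let $\Pi=\prod_{p\le Y}(1-1/p)$, and write the number of positive integers up to $e^x$ with no prime factor $\le Y$ as $\Pi e^x\Upsilon(x)$. Since $\PP(V=\log a)=\Pi/a$ for each $a$ composed of primes $\le Y$, we have the identity
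\begin{equation*}
N_\alpha=N\,\EE\left(\mathbf 1_{\mathcal A_\alpha}\Upsilon(\log N-V)\right).
\end{equation*}
Here $\Upsilon(x)=0$ for $x<0$, and $\Upsilon(x)\le1/\Pi\ll\ell$ for all $x$. By the fundamental lemma of the sieve, $\Upsilon(x)=1+O(1/z)$ for $x\ge\ell^3$. Hence
\begin{equation*}
\frac{N_\alpha}{NF(t)}=\PP(V\le\log N\mid\mathcal A)+O\left(\ell\,\PP\left(|V-\log N|\le\ell^3\mid\mathcal A\right)+\frac\ell z\right).
\end{equation*}
By Lemma \ref{clt} this is $\Phi((\log N-\EE_sV)/\Sigma)+O(\ell z^{-1/21})$. Replacing $\EE_sV$ by $\mu(t)$, and $\Sigma$ by $\pi\sqrt y/(\sqrt3\log y)$, changes it by $O(1/t)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{range}]
We have
\begin{equation*}
\mu(t_N)=\log N\left(1+\frac{\pi^2/6-C+o(1)}{(\log\log N)^2}\right).
\end{equation*}
If $C<\pi^2/6$, the argument of $\Phi$ at $t=t_N$ tends to $-\infty$, so the count is $o(NF(t_N))$. If $C>\pi^2/6$, the estimate for $\mu(t)$ shows that the argument tends to $+\infty$ uniformly for $t_0\le t\le t_N$. This settles the case $t\to\infty$. For bounded $t$ the formula holds uniformly because $F$ is continuous and positive.
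\end{proof}

\end{document}
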